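\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hk}{\widehat K}
\newcommand{\ola}{\overline{A}}
\newcommand{\ha}{a_{\mathrm{MJ}}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\hmld}{\operatorname{mld}_{\mathrm{MJ}}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\title[Mather-Jacobian log canonical surfaces]{A short proof of the classification of Mather-Jacobian log canonical surface singularities}
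\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14B05; Secondary 14J17}

\begin{document}

\begin{abstract}
Mather-Jacobian discrepancies extend the notions of canonical and log canonical singularity to all reduced equidimensional schemes. Ein and Ishii classified these singularities on curves and surfaces. We give a short proof of their classification. After inversion of adjunction it has two steps: the defining ideal is replaced by one function, and this function is tested on a weighted blow-up.
\end{abstract}

\maketitle

\section{Introduction}

The usual discrepancy divisor $K_{Y/X}$ of a resolution $Y\to X$ exists only when $X$ is $\mathbb{Q}$-Gorenstein. De Fernex and Docampo \cite{dd} and Ishii \cite{is} found a substitute, the Mather-Jacobian discrepancy divisor $\hk_{Y/X}-J_{Y/X}$, which exists for every reduced equidimensional $X$. It leads to the classes of MJ-canonical and MJ-log canonical singularities. The theory rests on their inversion of adjunction (Proposition \ref{inversion}): if $X$ has codimension $c$ in a nonsingular variety $A$, then $X$ has the same minimal log discrepancies as the pair $(A,I_X^c)$.

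In \cite{ei}, Ein and Ishii develop this theory and arrive at the following classification, which is the subject of the present paper. We write $\ini(f)$ for the lowest degree form of a power series $f$. A \emph{nodal curve} is a reduced curve whose singular points, if any, are ordinary nodes.

\begin{thm}[Proposition \ref{emb}, Theorems \ref{emb3} and \ref{emb4}]\label{main}
Let $0$ be a singular closed point of a reduced scheme $X$ of pure dimension $2$. If $X$ is MJ-log canonical at $0$, then the embedding dimension $\emb(X,0)$ is $3$ or $4$.

Suppose $\emb(X,0)=3$. Then $X$ is MJ-log canonical at $0$ exactly when $\widehat\cO_{X,0}\simeq k[[x,y,z]]/(f)$ for some $f$ in the following list.
\begin{enumerate}
\item[(i)] $\mult_0f=3$ and $V(\ini(f))\subset\bP^2$ is a nodal curve.
\item[(ii)] $\mult_0f=2$ and $f$ has one of the forms
\begin{enumerate}
\item[(a)] $x^2+y^2+g(z)$, with $\mult_0g\geq2$;
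\item[(b)] $x^2+g(y,z)$, with $\mult_0g=3$ and $\ini(g)$ not a cube;
\item[(c)] $x^2+y^3+ya(z)+b(z)$, with $\mult_0a\leq4$ or $\mult_0b\leq6$;
\item[(d)] $x^2+g(y,z)$, with $\mult_0g=4$ and all linear factors of $\ini(g)$ of multiplicity at most $2$.
\end{enumerate}
\end{enumerate}

Suppose $\emb(X,0)=4$.
\begin{enumerate}
\item[(iii)] If $(X,0)$ is a complete intersection, then it is MJ-log canonical exactly when $\widehat\cO_{X,0}\simeq k[[x_1,\dots,x_4]]/(f,g)$ for some $f,g$ of multiplicity $2$ such that $V(\ini(f),\ini(g))\subset\bP^3$ is a nodal curve.
\item[(iv)] If $(X,0)$ is not a complete intersection, then it is MJ-log canonical exactly when, near $0$, it is a closed subscheme of a $2$-dimensional local complete intersection $M$ that is MJ-log canonical at $0$.
\end{enumerate}
\end{thm}

The proof in \cite{ei} adds a good deal to inversion of adjunction. It uses dimension counts on jet schemes, a comparison theorem obtained from factorizing resolutions, an inversion of adjunction on singular ambient spaces, and a deformation theorem combined with a Newton polygon criterion. It also quotes the classification by Ishii and Reguera \cite{ir} of the points with $\hmld=\dim X-1$. For (iv), it enumerates the curves of degree at most $3$ in $\bP^3$ and constructs $M$ case by case.

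There are other treatments of parts of the theorem. Liu and Rollenske \cite{lr} listed the equations of two-dimensional semi log canonical hypersurfaces. Ishii \cite{is2} and Shibata \cite{sh} later studied surfaces in positive characteristic as well, with results that go beyond Theorem \ref{main}. Shibata's treatment of hypersurfaces is the closest to ours. He runs through the initial forms for ten weight vectors, and settles them with the help of the known equations of rational double points, of simple elliptic singularities, and of the singularities in \cite{lr}.

Our proof of Theorem \ref{main} quotes no classification. It starts, as \cite{ei} does, from inversion of adjunction, and replaces all the other tools above by two statements valid in every dimension.
\begin{enumerate}
\item[(1)] (Proposition \ref{product}.) The ideal $I_X^c$ can be replaced by the product of $c$ general elements $f_1,\dots,f_c$ of $I_X$. If $M=V(f_1,\dots,f_c)$, then $(f_1\cdots f_c)\subset I_M^c\subset I_X^c$, and (iv) follows with no case distinction.
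\item[(2)] (Proposition \ref{weight}.) A weighted blow-up reduces the log canonicity of a function to an inequality between weights and the log canonicity of its initial form \emph{away from the origin}. There the only singularities left to recognize are nodes of curves and $x^2+u^e$.
\end{enumerate}
For completeness we also derive the two companion results of \cite{ei}, on curves (Proposition \ref{curve}) and on MJ-canonical surfaces (Theorem \ref{rdp}). The results of \cite{ei} on deformations and on the comparison of discrepancies are neither used nor reproved.

Both devices are known, and our contribution is to show that they suffice. Passing from an ideal to general elements is standard for multiplier ideals \cite[\S9.2]{la}. Niu \cite{n1} proved that a generic complete intersection through $X$ has the same log canonical threshold as $X$, and applied this to MJ-singularities of generic links in \cite{n2}. Proposition \ref{product} is a variant of his result. Proposition \ref{weight} is a form of Koll\'ar's weighted criterion \cite[8.13, 8.14]{ko}; for the passage to the tangent cone see also \cite[\S5]{is2}. The weights for case (c) come from the Newton polygon, as in Varchenko's computation of thresholds of plane curves (see \cite{pa}). We prove both propositions in full.

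\section{Preliminaries}

As in \cite{ei}, the base field $k$ is uncountable, algebraically closed and of characteristic zero. The letter $X$ denotes a reduced affine $k$-scheme of finite type and pure dimension $d\geq1$, and $0\in X$ is a closed point. The letter $A$ denotes a nonsingular variety of dimension $N$. We shrink $X$ and $A$ around $0$ when convenient. The zero power series has multiplicity $\infty$.

\begin{defn}[\cite{dd}, \cite{is}]
Let $\mathcal J_X=\operatorname{Fitt}_d(\Omega_X)$. On a sufficiently high resolution $\varphi:Y\to X$ there are divisors $J_{Y/X}$ and $\hk_{Y/X}$ with
$$\mathcal J_X\cO_Y=\cO_Y(-J_{Y/X}),\qquad \operatorname{Im}(\varphi^*\Omega_X^d\to\Omega_Y^d)=\Omega^d_Y(-\hk_{Y/X}).$$
For a prime divisor $E$ on such a $Y$ put
$$\ha(E;X)=\ord_E(\hk_{Y/X}-J_{Y/X})+1.$$
Call $E$ \emph{exceptional} unless $\varphi$ is an isomorphism at its generic point. Then $X$ is \emph{MJ-log canonical} (resp.\ \emph{MJ-canonical}) at $0$ if $\ha(E;X)\geq0$ (resp.\ $\geq1$) for all exceptional $E$ over some neighborhood of $0$.

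Let $W\subset X$ be closed and nowhere dense, and let $\fa\subset\cO_X$ be an ideal that is nonzero on each component. The infimum of $\ha(E;X)-\ord_E\fa$ over all $E$ with center in $W$ is denoted by $\hmld(W;X,\fa)$, a negative value being read as $-\infty$. We omit $\fa$ when it is $\cO_X$.
\end{defn}

\begin{rem}\label{local}
A divisor with center in the singular locus is exceptional, and a non-exceptional divisor has $\ha=1$. If $X$ is nonsingular or a normal hypersurface, the image of $\Omega^d_X\to\omega_X$ is $\mathcal J_X\omega_X$. In that case $\ha$ and $\hmld$ are the usual log discrepancy and the usual $\mld$.

In general the $\ha(E;X)$ are the usual log discrepancies of $(Y,J_{Y/X}-\hk_{Y/X})$. So, just as for ordinary pairs, $X$ is MJ-log canonical at $0$ if and only if $\hmld(0;X)\geq0$. To recall the reason, choose $Y$ so that $\varphi^{-1}(0)$ is a divisor and its union with this boundary has simple normal crossings. A boundary component $E$ of coefficient $>1$ that meets $\varphi^{-1}(0)$ either lies in it or crosses one of its components $F$. In the second case, blow up $E\cap F$ and then repeatedly the intersection of $E$ with the newest exceptional divisor. This produces a negative log discrepancy over $0$.
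\end{rem}

\begin{prop}[Inversion of Adjunction, {\cite[Theorem 4.10]{dd}, \cite[Theorem 3.10]{is}}]\label{inversion}
Suppose $X$ is closed of codimension $c$ in $A$, with ideal $I_X$. For every nowhere dense closed subset $W$ of $X$, and every ideal $\fa\subset\cO_A$ that vanishes identically on no component of $X$,
$$\hmld(W;X,\fa\cO_X)=\mld(W;A,\fa I_X^c).$$
\end{prop}

Taking for $W$ a point gives the two forms that we use most. The second is the inversion of adjunction on nonsingular varieties of \cite{emy}.

\begin{cor}\label{adj}
\begin{enumerate}
\item[(i)] $X$ is MJ-log canonical at $0$ if and only if $(A,I_X^c)$ is log canonical at $0$.
\item[(ii)] Let $H\subset A$ be a nonsingular prime divisor and $D$ an effective divisor not containing $H$. At any closed point of $H$, the pair $(A,H+D)$ is log canonical if and only if $(H,D|_H)$ is.
\end{enumerate}
\end{cor}

We call a nonzero function $f$ on $A$ \emph{log canonical} at a point if $(A,\dv f)$ is so. We shall use the standard fact that a pair, with boundary not necessarily effective, is log canonical if and only if its crepant pull-back under a proper birational or finite surjective morphism of normal varieties is log canonical \cite[Lemma 2.30, Proposition 5.20]{km}.

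\section{Basic criteria for log canonicity}

The first criterion replaces an ideal by a function.

\begin{prop}\label{product}
Let $X$ have codimension $c\geq1$ in an affine $A$. Let $f_1,\dots,f_c$ be general $k$-linear combinations of a fixed finite set of generators of $I_X$, and put $M=V(f_1,\dots,f_c)$. Then $M$ is a reduced complete intersection of dimension $d$ containing $X$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ is MJ-log canonical at $0$;
\item[(ii)] the function $f_1\cdots f_c$ is log canonical at $0$;
\item[(iii)] $M$ is MJ-log canonical at $0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Bertini's theorem, $M\setminus X$ is empty or nonsingular of codimension $c$. Fix a nonsingular point of $X$ on each component. There $I_X$ is generated by $c$ elements, hence by the general combinations $f_1,\dots,f_c$. So $M$ is a generically reduced complete intersection of codimension $c$. Being Cohen-Macaulay, it is reduced.

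The inclusions $(f_1\cdots f_c)\subset I_M^c\subset I_X^c$ and Corollary \ref{adj}(i) give (ii) $\Rightarrow$ (iii) $\Rightarrow$ (i).

Assume (i), and take a log resolution $\Phi:\ola\to A$ of $I_X$, with $I_X\cO_{\ola}=\cO_{\ola}(-F)$. By Corollary \ref{adj}(i), the coefficients of $cF-K_{\ola/A}$ are at most $1$ over a neighborhood of $0$. We have $\Phi^*\dv f_i=F+D_i$, where the $D_i$ are general members of a base point free linear system. Thus
$$\Phi^*\bigl(K_A+\dv(f_1\cdots f_c)\bigr)=K_{\ola}+(cF-K_{\ola/A})+D_1+\dots+D_c.$$
By Bertini's theorem, $\sum D_i$ is reduced, shares no component with $F+K_{\ola/A}$, and the whole boundary has simple normal crossing support. This proves (ii).
\end{proof}

The second criterion tests a function. Let $0\neq f\in\cO_{A,0}$. Choose formal coordinates, so that $\widehat\cO_{A,0}=k[[x_1,\dots,x_N]]$, and give them positive rational weights $w=(w_1,\dots,w_N)$. Let $w(f)$ be the least weight of a monomial of $f$, let $f_w$ be the sum of the terms of that weight, and put
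$$\delta=w_1+\dots+w_N-w(f).$$
Multiplying $f$ by a formal unit keeps $\delta$ and multiplies $f_w$ by a nonzero constant. So formal units may be ignored when the next proposition is applied.

\begin{prop}[cf.\ {\cite[8.13, 8.14]{ko}}]\label{weight}
\begin{enumerate}
\item[(i)] If $\delta<0$, then $f$ is not log canonical at $0$.
\item[(ii)] If $\delta\geq0$ and $f_w$ is log canonical on $\bA^N\setminus\{0\}$, then $f$ is log canonical at $0$.
\item[(iii)] If $\delta=0$ and $f$ is log canonical at $0$, then $f_w$ is log canonical on $\bA^N\setminus\{0\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Rescale the weights to integers with no common factor. Changing the $x_i$ by terms of high order affects neither $w(f)$ nor $f_w$. We may therefore assume that the $x_i$ are regular functions, that they define an \'etale map $A\to\bA^N$, and that only $0$ maps to the origin.

Pull back to $A$ the $w$-weighted blow-up of $\bA^N$. Its $i$-th chart is a finite cyclic quotient of a nonsingular $U_i$, where $\pi:U_i\to A$ is the base change of the map $\bA^N\to\bA^N$ given by
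\begin{equation}\label{chart}
x_i=t^{w_i},\qquad x_j=t^{w_j}u_j\quad(j\neq i).
\end{equation}
The preimage of $0$ in $U_i$ is $H=\{t=0\}\simeq\bA^{N-1}$. The Jacobian of \eqref{chart} is a nonzero constant times $t^{w_1+\dots+w_N-1}$. Also $\pi^*f=t^{w(f)}f'$, where $f'|_H$ is the nonzero polynomial $f_w|_{x_i=1}$ written in the variables $u_j$. Hence
$$\pi^*(K_A+\dv f)=K_{U_i}+(1-\delta)H+\dv f'.$$
So $f$ is log canonical at $0$ if and only if, for every $i$,
\begin{equation}\label{pair}
\bigl(U_i,\ (1-\delta)H+\dv f'\bigr)\ \text{ is log canonical along }H.
\end{equation}

For $\delta<0$ this fails, since $H$ has coefficient $>1$. For $\delta\geq0$ it follows from the log canonicity of $(U_i,H+\dv f')$ along $H$, and for $\delta=0$ it is the same condition. By Corollary \ref{adj}(ii), the latter means that $f_w|_{x_i=1}$ is log canonical on $\bA^{N-1}$.

Finally, \eqref{chart} restricts to an \'etale surjection $\bG_m\times\bA^{N-1}\to\{x_i\neq0\}$, under which $f_w$ becomes a unit times $f_w|_{x_i=1}$. So $f_w|_{x_i=1}$ is log canonical on $\bA^{N-1}$ if and only if $f_w$ is log canonical on $\{x_i\neq0\}$. These open sets cover $\bA^N\setminus\{0\}$.
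\end{proof}

\begin{cor}\label{cone}
Let $f$ be a nonzero function on $A$ vanishing at $0$.
\begin{enumerate}
\item[(i)] If $\mult_0f>N$, then $f$ is not log canonical at $0$. If $\mult_0f=N$, then $f$ is log canonical at $0$ if and only if $(\bP^{N-1},V(\ini(f)))$ is log canonical.
\item[(ii)] If $N=2$, then $f$ is log canonical at $0$ if and only if the scheme $V(f)$ is nonsingular or has an ordinary node at $0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i) take $w=(1,\dots,1)$. In (ii), multiplicity $1$ is clear. Otherwise, by (i), $f$ is log canonical exactly when $\ini(f)$ is a quadratic form with two distinct zeros in $\bP^1$.
\end{proof}

\begin{cor}\label{double}
Let $G\in k[y,z]$ be nonconstant and homogeneous for some positive weights. Then $x^2+G$ is log canonical on $\bA^3\setminus\{0\}$ if and only if every irreducible factor of $G$ has multiplicity at most $2$.
\end{cor}

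\begin{proof}
The surface $x^2+G=0$ is nonsingular where $x\neq0$, so consider a point $p\neq0$ with $x=G=0$. The singular set of the reduced plane curve underlying $V(G)$ is finite and $\bG_m$-stable, hence contained in the origin. So exactly one irreducible factor of $G$ vanishes at $p$, say of multiplicity $e$, and the function is $x^2+u^e$ in suitable formal coordinates $x,u,v$ at $p$. Every irreducible factor occurs for some $p$.

If $e=1$, the surface is nonsingular at $p$. If $e\geq2$, apply Proposition \ref{weight} at $p$ with the weights $(e/2,1,1/3)$, so that $\delta=4/3-e/2$. For $e=2$ we have $\delta>0$, and the initial form $x^2+u^2$ defines a normal crossing divisor. For $e\geq3$ we have $\delta<0$.
\end{proof}

\section{MJ-singularities of curves and surfaces}

Unless stated otherwise, we now embed $X$ near $0$ in an affine $A$ with $N=\emb(X,0)$. Then $I_X\subset\fm_{A,0}^2$ and $c=N-d$.

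\begin{prop}\label{emb}
Let $0$ be a singular point of $X$. If $X$ is MJ-log canonical (resp.\ MJ-canonical) at $0$, then $N\leq2d$ (resp.\ $N\leq2d-1$).
\end{prop}

\begin{proof}
As in \cite[\S3]{is2}, blow up $0\in A$. The exceptional divisor and Proposition \ref{inversion} give $\hmld(0;X)\leq N-2c=2d-N$.
\end{proof}

\begin{prop}\label{curve}
A singular point of a reduced curve is never MJ-canonical. It is MJ-log canonical exactly when it is an ordinary node.
\end{prop}

\begin{proof}
Proposition \ref{emb} gives the first claim and reduces the second to $N=2$. Now use Corollaries \ref{adj}(i) and \ref{cone}(ii).
\end{proof}

The next result is not needed for Theorem \ref{main}.

\begin{thm}\label{rdp}
The singular MJ-canonical points of surfaces are exactly the rational double points.
\end{thm}

\begin{proof}
Let $X$ be singular and MJ-canonical at $0$. By Proposition \ref{emb} it is a hypersurface. If it were singular along a curve $W$ through $0$, blowing up $A$ at the generic point of $W$ would give $\hmld(W;X)=\mld(W;A,I_X)\leq2-2=0$, which is impossible. So $X$ is normal near $0$ by Serre's criterion. Rational double points are also normal hypersurfaces. For normal hypersurfaces MJ-canonical means canonical, by Remark \ref{local}, and the singular canonical surface points are the rational double points \cite[\S\S4.1--4.2]{km}.
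\end{proof}

We come to the proof of Theorem \ref{main}.

\begin{thm}\label{emb3}
Let $d=2$ and $\emb(X,0)=3$. Then $X$ is MJ-log canonical at $0$ if and only if it has a formal equation as in {\rm(i)} or {\rm(ii)} of Theorem \ref{main}.
\end{thm}

\begin{proof}
By Corollary \ref{adj}(i), we must decide when a local equation $f$ of $X$ in $A$ is log canonical at $0$. Any presentation of $\widehat\cO_{X,0}$ as a quotient of $k[[x,y,z]]$ lifts to formal coordinates on $A$, and its equation is then $f$ up to a formal unit. So Proposition \ref{weight} can be applied to any formal equation of $X$.

\smallskip
{\bf Case I}: $\mult_0f\geq3$. By Corollary \ref{cone}(i), $f$ is log canonical if and only if $\mult_0f=3$ and $(\bP^2,V(\ini(f)))$ is log canonical. By Corollary \ref{cone}(ii), this is condition (i).

\smallskip
{\bf Case II}: $\mult_0f=2$. By Weierstrass preparation and completing the square, we may take $f=x^2+g(y,z)$. Here $g\neq0$ because $X$ is reduced. Put $m=\mult_0g\geq2$. We can further apply Weierstrass preparation to $g$, remove the term in $y^{m-1}$, and absorb a square root of the resulting unit into $x$. Up to a unit, $f$ becomes
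\begin{equation}\label{normal}
x^2+y^m+a_2(z)y^{m-2}+\dots+a_m(z),\qquad \mult_0a_i\geq i.
\end{equation}
This changes $\ini(g)$ only by a linear substitution and a nonzero constant.

\smallskip
(II-1) $m=2$. Then \eqref{normal} has the form (a). For any equation (a), the weights $(1,1,2)$ give $\delta=2$ and $f_w=x^2+y^2$, so $f$ is log canonical.

\smallskip
(II-2) $m=3$. Then \eqref{normal} has the form $f=x^2+y^3+ya(z)+b(z)$. We treat every such equation with $a(0)=b(0)=0$; this includes all equations (c).

If $\mult_0a\geq5$ and $\mult_0b\geq7$, the weights $(3,2,6/7)$ give $w(f)=6$ and $\delta<0$, so $f$ is not log canonical. Otherwise
$$r:=\max\left\{\frac4{\mult_0a},\ \frac6{\mult_0b}\right\}\geq1.$$
For the weights $(3,2,r)$, both $ya(z)$ and $b(z)$ have weight at least $6$, and at least one has weight exactly $6$. So $\delta=r-1\geq0$ and $f_w=x^2+G$, where $G\neq y^3$ is a monic cubic in $y$ with no term in $y^2$. A triple factor would force $G=(y+h(z))^3$, and then $h=0$, a contradiction. By Corollary \ref{double} and Proposition \ref{weight}(ii), $f$ is log canonical.

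Thus (c) is the exact condition. An equation (b) is a special case: since $\ini(g)$ is not a cube, its form \eqref{normal} has $\mult_0a=2$ or $\mult_0b=3$.

\smallskip
(II-3) $m\geq4$. The weights $(m/2,1,1)$ give $\delta=2-m/2$ and $f_w=x^2+\ini(g)$. By Proposition \ref{weight} and Corollary \ref{double}, $f$ is log canonical if and only if $m=4$ and no linear factor of $\ini(g)$ has multiplicity $\geq3$. This is (d).
\end{proof}

\begin{thm}\label{emb4}
Let $d=2$ and $\emb(X,0)=4$. Then statements {\rm(iii)} and {\rm(iv)} of Theorem \ref{main} hold.
\end{thm}

\begin{proof}
(iii) Let $\fm$ be the maximal ideal of $\cO_{X,0}$. Let $L$ be the kernel of $\operatorname{Sym}^2(\fm/\fm^2)\to\fm^2/\fm^3$, and let $C\subset\bP^3$ be the subscheme defined by $L$. In any presentation $\widehat\cO_{X,0}\simeq k[[x_1,\dots,x_4]]/(f,g)$, the series $f,g$ have no linear terms and their quadratic parts span $L$. If $C$ is a curve, both quadratic parts are nonzero. So the condition in (iii) does not depend on the presentation: it says that $C$ is a nodal curve.

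Take for $f,g$ general linear combinations of two generators of $I_X$. They again generate $I_X$. By Proposition \ref{product}, $X$ is MJ-log canonical at $0$ if and only if $fg$ is log canonical at $0$. If $L=0$, then $C=\bP^3$ and $\mult_0(fg)>4$, so both sides of (iii) fail. Otherwise $f$ and $g$ have multiplicity $2$, and the quadrics $Q_1=V(\ini(f))$ and $Q_2=V(\ini(g))$ are general members of a linear system with base scheme $C=Q_1\cap Q_2$. By Corollary \ref{cone}(i), it remains to show that
$$(\bP^3,Q_1+Q_2)\ \text{is log canonical}\iff C\ \text{is a nodal curve}.$$

Outside $C$ the quadrics are disjoint, and nonsingular by Bertini's theorem. So we compare the two conditions at a point $p\in C$. If both quadrics are singular at $p$, then $\mult_p(Q_1+Q_2)>3$ and $\emb(C,p)=3$, and both conditions fail. They also both fail if $Q_1$ and $Q_2$ share a component through $p$. In the remaining case we may assume that $Q_1$ is nonsingular at $p$ and that $C=Q_2|_{Q_1}$ is a divisor on it near $p$. By Corollary \ref{adj}(ii), $(\bP^3,Q_1+Q_2)$ is log canonical at $p$ if and only if $(Q_1,C)$ is. By Corollary \ref{cone}(ii), this means that $C$ is nonsingular or has an ordinary node at $p$.

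\smallskip
(iv) If $X$ is MJ-log canonical at $0$, Proposition \ref{product} provides $M$. Conversely, given $M$, embed it near $0$ in a nonsingular variety. There $X$ and $M$ have the same codimension $c$, and $I_M^c\subset I_X^c$. By Corollary \ref{adj}(i), $X$ is MJ-log canonical at $0$ because $M$ is.
\end{proof}

The proof of (iv) uses neither $d=2$ nor the embedding dimension. In every dimension $d$, the MJ-log canonical germs are exactly the unions of irreducible components of MJ-log canonical complete intersections of dimension $d$.

\begin{exmp}
Let $X\subset\bA^4$ be the cone over the twisted cubic, one of the cases constructed separately in \cite{ei}. The ideal $I_X^2$ contains
$$f=(x_1x_3-x_2^2)(x_2x_4-x_3^2).$$
The weights $(1,2,2,1)$ give $f_w=x_1x_2x_3x_4$ and $\delta=0$. By Proposition \ref{weight}(ii), $f$ is log canonical at $0$. Hence so is $(\bA^4,I_X^2)$, and $X$ is MJ-log canonical at $0$.
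\end{exmp}

\end{document}
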